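\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}{Example}

\newcommand{\Set}{\mathrm{Set}}
\newcommand{\inn}{\mathit{in}}
\newcommand{\id}{\mathit{id}}
\newcommand{\fold}[1]{\llparenthesis #1 \rrparenthesis}
\newcommand{\sem}[1]{\llbracket #1 \rrbracket}
\newcommand{\cat}[1]{\mathcal{#1}}
\newcommand{\ok}{\mathsf{ok}}
\newcommand{\fail}{\mathsf{fail}}
\newcommand{\inl}{\mathsf{inl}}
\newcommand{\inr}{\mathsf{inr}}
\newcommand{\Pf}{\mathcal{P}_{\mathrm f}}

\title{Refining Inductive Types by Span Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
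Indexing the elements of an inductive type by the values of a fold yields
another inductive type, called a refinement. Atkey, Johann and Ghani proved
this for all set functors, and extended it to partial algebras for functors
that preserve pullbacks. Ko and Gibbons treated relations, for strictly
positive types. We refine the inductive types of arbitrary set functors by
span algebras, which may give an element no index, several indices, or one
index for several reasons. We show that the refinement is the expected subset
type exactly when the span algebra is unambiguous. This contains the theorem
for total algebras, and gives one for partial algebras with no hypothesis on
the functor. We then show that all refinements of a non-empty inductive type
exist and are determined by structural recursion exactly when its functor
preserves preimages, and we identify the functors for which this recursion is
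always a fold. The existence and uniqueness theorem also applies to large
inductive-recursive types.
\end{abstract}

\section{Introduction}\label{sec:intro}

Indexed types move an invariant out of a program's documentation and into its
type checker. Consider terms built from de Bruijn variables, a binder, and a
choice among finitely many alternatives whose order and repetition do not
matter. In Agda-like notation, with \verb|FinSet| the type of finite sets,
they are declared by
\begin{verbatim}
data Term : Set where
  var    : Nat -> Term
  lam    : Term -> Term
  choice : FinSet Term -> Term
\end{verbatim}
An interpreter for such terms must be ready to meet an unbound variable. This
case disappears if terms are indexed by the number of variables in scope:
\begin{verbatim}
data Scoped : Nat -> Set where
  var    : {n : Nat} -> (i : Nat) -> i < n -> Scoped n
  lam    : {n : Nat} -> Scoped (succ n) -> Scoped n
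  choice : {n : Nat} -> FinSet (Scoped n) -> Scoped n
\end{verbatim}
We would like to derive the second declaration from the first, and to know
that \verb|Scoped n| consists of just the terms whose free variables are below
\verb|n|.

Atkey, Johann and Ghani~\cite{ajg} give such derivations when the index is
computed by a fold. Their main result \cite[Theorem~4.6]{ajg} takes a functor
$F$ on sets with initial algebra $\mu F$, and an algebra $\alpha : FA \to A$.
It produces a functor $F^\alpha$ on $A$-indexed sets such that
\begin{equation}\label{eq:ajg}
  \mu F^\alpha \;\cong\; \lambda a.\ \{x : \mu F \mid \fold{\alpha}\,x = a\}.
\end{equation}
They also allow $\alpha$ to be partial, provided that $F$ preserves pullbacks
and has a suitable distributive law \cite[Theorem~6.2]{ajg}. Neither result
yields \verb|Scoped|. A term is well scoped at infinitely many indices, and
the finite powerset functor does not preserve pullbacks. The relational
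algebraic ornaments of Ko and Gibbons~\cite{kg} allow an element to have many
indices, but they apply to strictly positive types, and so exclude finite
sets, bags and probability distributions. This leaves the following question.

\begin{quote}\em
If the indices of an element are only related to those of its immediate
subterms, which inductive types can still be refined, and what are the
elements of the refinement?
\end{quote}

\subsection{A Naive Solution}

We could try to restore functionality by computing, for each element, the set
of all its indices, and then applying~\eqref{eq:ajg} to this function. But the
resulting type is indexed by subsets of $A$, so it is not the type we wanted.
It also forgets why an element has an index, and this may be the data of
interest, as with the parses of a string or the colourings of a tree. Finally,
the method needs the set of indices to be computed by a fold. We will see in
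Section~\ref{sec:folds} that this can fail, and that even for bags no fold
counts the reasons for an index.

\subsection{A Better Solution}

We instead refine directly by a \emph{span algebra}
$FA \leftarrow R \to A$, which induces a functor $F^R$ on $A$-indexed sets.
Our first main result, Theorem~\ref{thm:subset}, holds for every $F$ with an
initial algebra. It says that the subset type specified by $R$ is the initial
$F^R$-algebra if and only if $R$ is \emph{unambiguous}, meaning that no
element receives the same index in two ways. Total and partial algebras are
always unambiguous. So the theorem contains~\eqref{eq:ajg}, and it gives
partial refinement without pullbacks or distributive laws. It also yields
\verb|Scoped|.

When $R$ is ambiguous, the refinement must pair each element with a witness
for its index. These witnesses are specified by a recursion equation over
$\mu F$. Our second main result, Theorem~\ref{thm:main}, says that if $F$
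preserves preimages, then this equation has a unique solution, and that the
solution is the initial $F^R$-algebra. No bound on the size of $F$ is needed.
The hypothesis cannot be weakened, because the conclusion fails for
\emph{every} other functor with a non-empty initial algebra. For non-empty
$\mu F$ we obtain the following exact conditions.

\begin{center}
\begin{tabular}{lll}
\emph{For all span algebras $R$} & \emph{if and only if $F$} & \\ \hline
$\mu F^R$ exists & has free algebras & Proposition~\ref{prop:exist}\\
$\mu F^R$ is the only solution & preserves preimages & Theorem~\ref{thm:main}\\
a fold computes the sets of indices & preserves weak pullbacks & Theorem~\ref{thm:folds}\\
a fold counts the witnesses & preserves pullbacks & Theorem~\ref{thm:folds}
\end{tabular}
\end{center}
The last two rows assume the second, and concern the types $\mu(B+F)$ with
leaves drawn from arbitrary sets $B$. Each condition is strictly stronger than
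the one above it.

\subsection{The Structure of this Paper}

Section~\ref{sec:inductive} recalls initial chains and taut functors.
Section~\ref{sec:framework} defines span algebras and the specifications their
refinements should meet. Section~\ref{sec:subset} treats unambiguous span
algebras and Section~\ref{sec:witness} treats arbitrary ones.
Section~\ref{sec:folds} determines when the specification is a fold.
Section~\ref{sec:ir} takes up two problems left open in~\cite{ajg}: combining
partial with zygomorphic refinement, and refining inductive-recursive types.
Section~\ref{sec:concl} concludes and discusses related work. We work in
classical set theory with choice, and write $\#X$ for the cardinality of $X$.

\section{Inductive Types and Initial Chains}\label{sec:inductive}

An \emph{inductive type} is the carrier $\mu F$ of an initial algebra
$\inn : F(\mu F) \to \mu F$. By Lambek's Lemma, $\inn$ is invertible. The
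unique algebra morphism $\fold{\alpha}$ from $\inn$ to an algebra $\alpha$ is
the \emph{fold} of $\alpha$.

\subsection{Set-like Categories and Taut Functors}

To treat plain, indexed and inductive-recursive types together, we call a
category $\cat C$ with a functor $|{-}| : \cat C \to \Set$ \emph{set-like} if
\begin{enumerate}[(i)]
\item $\cat C$ has an initial object, pullbacks, and colimits of
  ordinal-indexed chains, and
\item $|{-}|$ preserves these and reflects isomorphisms.
\end{enumerate}
Examples are $\Set$ and, for any set or class $D$, the category $\Set/D$ of
sets equipped with a function to $D$. Presheaf categories are set-like too,
with $|X|$ the disjoint union of the components of $X$.

In a set-like category we speak of elements, injections and images by applying
$|{-}|$. Two injections into $X$ with the same image are isomorphic over $X$,
because both projections from their pullback are bijective. We therefore
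identify an injection with its image and write $U \subseteq X$. If $F$
preserves injections, then $U \subseteq X$ gives $FU \subseteq FX$.

Following Manes~\cite{manes}, we call $F$ \emph{taut} if it preserves
preimages, that is, pullbacks along injections. Equivalently, $F$ preserves
injections, and for all $f : X \to Y$, $U \subseteq Y$ and $t \in FX$,
\begin{equation}\label{eq:taut}
  Ff(t) \in FU \quad\Longleftrightarrow\quad t \in F(f^{-1}U).
\end{equation}
The implication from right to left always holds. Polynomial functors are taut,
as are the functors of finite sets, bags and distributions. The free abelian
group functor is not: identifying $x$ and $y$ sends $x-y$ to $0$, which lies
in $F\emptyset$.

\subsection{Initial Chains}

The \emph{initial chain} of an endofunctor $G$ on a set-like category has
$X_0$ initial, $X_{i+1} = GX_i$, and colimits at limit ordinals. Its
connecting morphisms $x_{i,j} : X_i \to X_j$ satisfy
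$x_{i+1,j+1} = Gx_{i,j}$. Each algebra $\xi : GY \to Y$ induces a cocone
$y_i : X_i \to Y$ with $y_{i+1} = \xi \circ Gy_i$. The chain \emph{converges
at $\lambda$} if $x_{\lambda,\lambda+1}$ is invertible. In that case its
inverse is an initial algebra and $y_\lambda = \fold{\xi}$~\cite{adamek}. The
next lemma is a form of a theorem of Trnkov\'a, Ad\'amek, Koubek and
Reiterman~\cite{takr}.

\begin{lem}\label{lem:chain}
Let $G$ preserve injections. Then every $x_{i,j}$ is injective. If
$\xi : GY \to Y$ is injective, then so is every $y_i$, the chain converges,
and $\mu G$ is a subalgebra of $Y$.
\end{lem}

\begin{proof}
We use induction on $j$ and, for fixed $j$, on $i$. The set $|X_0|$ is empty,
and $x_{k+1,l+1} = Gx_{k,l}$. If $j > i$ is a limit, then $x_{i,j}$ is a
colimit map of a chain of injections of sets. If $i$ is a limit, then any two
elements of $X_i$ lie in some $X_k$ with $k<i$. In each case $x_{i,j}$ is
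injective. The $y_i$ are injective by the same kind of induction. Their images
form an increasing chain of subsets of $|Y|$, so $y_\lambda$ and
$y_{\lambda+1}$ have the same image for some $\lambda$. Since
$y_\lambda = y_{\lambda+1}\circ x_{\lambda,\lambda+1}$, the morphism
$x_{\lambda,\lambda+1}$ is bijective, and hence invertible.
\end{proof}

Suppose $F$ preserves injections and has an initial algebra $W = \mu F$.
Applying the lemma to $\inn$ gives subobjects $W_i \subseteq W$ with
\begin{equation}\label{eq:ranks}
  W_0 = \emptyset, \qquad W_{i+1} = \inn(FW_i), \qquad
  W_l = \textstyle\bigcup_{i<l} W_i \ \text{ for limits } l,
\end{equation}
and $W_\lambda = W$ for some $\lambda$. We call the least such $\lambda$ the
\emph{height} of $W$.

\section{A Framework for Refinement}\label{sec:framework}

Unless we say otherwise, $F$ is now an endofunctor on $\Set$ with initial
algebra $W = \mu F$. We identify an $A$-indexed family $P$ with the set
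$X = \Sigma_a Pa$ together with its index map $\pi : X \to A$, so that
$A$-indexed families form the category $\Set/A$. The lifting $\hat F_A$ used
in~\cite{ajg} then sends $(X,\pi)$ to $(FX,F\pi)$.

\subsection{Span Algebras}

\begin{defi}
A \emph{span algebra} for $F$ with carrier $A$ is a set $R$ with functions
$p : R \to FA$ and $q : R \to A$. Its \emph{refinement functor} is
$F^R = \Sigma_q \circ p^* \circ \hat F_A : \Set/A \to \Set/A$. Explicitly,
\[
  F^R X = \{(z,r) \in FX \times R \mid F\pi(z) = p\,r\},
\]
where $(z,r)$ has index $q\,r$, and $F^Rf(z,r) = (Ff(z),r)$.
\end{defi}

An element $r$ is a reason why a node whose children are indexed as in $p\,r$
may have index $q\,r$. If $\langle p,q\rangle$ is injective, then $R$ is a
\emph{relation}. An algebra $\alpha$ is the case $R = FA$, $p = \id$,
$q = \alpha$, and then $F^R$ is $F^\alpha$. A partial algebra
$\kappa : FA \to 1+A$ is the case in which $p$ is the inclusion of the domain
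of $\kappa$. Then $F^R$ is the functor $F^{?\kappa}$ of~\cite{ajg}.

Atkey, Johann and Ghani note that all their constructions have the form
$J \circ \hat F$, and ask whether there is a general theory behind this. Span
algebras account for exactly the functors $J : \Set/FA \to \Set/A$ that
preserve coproducts. Each $\Sigma_q \circ p^*$ preserves them. Conversely,
write $\delta_u$ for a single point over $u \in FA$. Every object $(Q,\pi)$ is
naturally the coproduct of the $\delta_{\pi y}$ for $y \in Q$. So if $J$
preserves coproducts, then $J \cong \Sigma_q\circ p^*$ for
$R = \Sigma_u J\delta_u$.

\subsection{Two Specifications}

Write $w$ and $\pi$ for the projections from $W \times A$. This set is an
$F^R$-algebra with structure map
\[
  \theta(z,r) = (\inn(Fw(z)),\ q\,r).
\]
Call $S \subseteq W\times A$ \emph{closed} if it is a subalgebra, that is, if
$\theta$ restricts to a map $\theta_S : F^RS \to S$. Any intersection of closed
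subsets is closed, so there is a least one.

\begin{defi}
The \emph{relational fold} $\fold R$ is the least closed subset of
$W\times A$. The span algebra $R$ is \emph{unambiguous} if $\theta_{\fold R}$
is injective.
\end{defi}

Our first specification of a refinement is the subset type
$\lambda a.\,\{x : \mu F \mid (x,a) \in \fold R\}$. The second keeps the
witnesses. Let $S$ be a family of sets $S(x,a)$ indexed by $W\times A$. We
also write $S$ for its total set, and $w : S \to W$ and $\pi : S \to A$ for
the index maps.

\begin{defi}
A \emph{solution} for $R$ is such a family $S$ with bijections
\begin{equation}\label{eq:rec}
  S(\inn\,t,\,a) \;\cong\;
  \{(z,r) \in FS \times R \mid Fw(z) = t,\ F\pi(z) = p\,r,\ q\,r = a\}
\end{equation}
for all $t \in FW$ and $a \in A$. Equivalently, it is an $F^R$-algebra with
invertible structure map, together with an algebra morphism to
$(W\times A,\theta)$. An \emph{isomorphism of solutions} is an algebra
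isomorphism over $W\times A$.
\end{defi}

\subsection{The Empty Set}

An injection with non-empty domain has a retraction, so every set functor
preserves it. A familiar adjustment deals with the remaining injections.

\begin{lem}\label{lem:empty}
Let $F^\circ$ agree with $F$ on non-empty sets, and let $F^\circ\emptyset$ be
the image of $F\emptyset \to F1$. Then $F^\circ$ is a functor that preserves
injections, and it has the same algebras and span algebras as $F$. For each
$R$, the functors $F^R$ and $(F^\circ)^R$ have the same categories of
algebras.
\end{lem}

\begin{proof}
For non-empty $X$, choose a point $x : 1 \to X$ and let
$F^\circ\emptyset \to FX$ be the restriction of $Fx$. This is injective. It
does not depend on $x$, since its composite with the surjection
$F\emptyset \to F^\circ\emptyset$ is $F(\emptyset \to X)$. Functoriality
follows. A span algebra with empty carrier is empty, so the span algebras
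agree. The functors $F^R$ and $(F^\circ)^R$ agree on non-empty objects. The
map $F^R\emptyset \to (F^\circ)^R\emptyset$ is surjective, so $\emptyset$
carries an algebra for one if and only if it does for the other. The same
argument applies to $F$ and $F^\circ$.
\end{proof}

Relational folds, unambiguity and solutions are all defined in terms of these
algebras. We therefore replace $F$ by $F^\circ$, and assume without loss of
generality that \emph{set functors preserve injections}. Each $F^R$ then
preserves them too. Note that $W$ is non-empty if and only if
$F\emptyset \neq \emptyset$.

\section{From Span Algebras to Refinements}\label{sec:subset}

In this section $F$ is subject to no further condition. We begin by deriving
the type from the introduction.

\begin{exa}\label{ex:scoped}
The type \verb|Term| is $\mu F$ for $FX = \mathbb N + X + \Pf X$, where $\Pf$
is the finite powerset functor. Take $A = \mathbb N$, and let $R$ relate
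$\mathsf{var}\,i$ to $n$ if $i<n$, relate $\mathsf{lam}\,m$ to $n$ if
$m = n+1$, and relate $\mathsf{choice}\,U$ to $n$ if $U \subseteq \{n\}$. Then
\[
  F^RP \;\cong\; \lambda n.\ \{i \mid i<n\} + P(n+1) + \Pf(Pn),
\]
which is the functor for \verb|Scoped|. The set of pairs $(x,n)$ such that all
free variables of $x$ are below $n$ is closed. By induction on $x$ it lies in
every closed set, so it is $\fold R$.

Suppose $\theta(z,r) = (\inn\,t,n)$. According to the form of $t$, the element
$z$ must be $\mathsf{var}\,i$, $\mathsf{lam}\,(x,n+1)$ or
$\mathsf{choice}\,(U\times\{n\})$. In each case $t$ and $n$ determine $z$, and
hence $r$. So $R$ is unambiguous, and Theorem~\ref{thm:subset} below shows
that \verb|Scoped| is the intended subset type.
\end{exa}

\subsection{Correctness of Refinement}

\begin{lem}\label{lem:image}
If $F^R$ has an initial algebra $M$, then $\fold\theta : M \to W\times A$ has
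image $\fold R$.
\end{lem}

\begin{proof}
Let $I$ be the image. By initiality $\fold\theta$ factors through the
subalgebra $\fold R$, so $I \subseteq \fold R$. The surjection $e : M \to I$
has a section in $\Set/A$, so $F^Re$ is surjective. Every element of
$\theta(F^RI)$ therefore has the form $\fold\theta(\inn\,m)$ with
$m \in F^RM$, and so lies in $I$. Thus $I$ is closed, and
$\fold R \subseteq I$.
\end{proof}

\begin{thm}\label{thm:subset}
For every set functor $F$ with an initial algebra and every span algebra $R$,
the following are equivalent:
\begin{enumerate}[(a)]
\item $R$ is unambiguous;
\item the family $\lambda a.\,\{x : \mu F \mid (x,a) \in \fold R\}$, with
  structure map $\theta_{\fold R}$, is an initial $F^R$-algebra;
\item $F^R$ has an initial algebra, and $\fold\theta$ is injective.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (a). By Lemma~\ref{lem:chain}, $F^R$ has an initial algebra which is a
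subalgebra of $\fold R$. This subalgebra is closed, so it is all of $\fold R$,
which gives (b). Under (b), $\fold\theta$ is an inclusion, which gives (c).
Under (c), Lemma~\ref{lem:image} makes $\fold\theta$ an algebra isomorphism
onto $\fold R$. Then $\theta_{\fold R}$ is invertible by Lambek's Lemma, which
gives (a).
\end{proof}

\subsection{Partial and Total Algebras}

\begin{cor}\label{cor:partial}
Every partial algebra $\kappa : FA \to 1+A$ is unambiguous, and
\[
  \mu F^{?\kappa} \;\cong\; \lambda a.\ \{x : \mu F \mid h\,x = a\}.
\]
Here $h$ is the least partial function from $\mu F$ to $A$ such that
$h(\inn\,t) = a$ whenever $t \in F(\mathrm{dom}\,h)$ and
$\kappa(Fh(t)) = \ok\,a$. If $\kappa$ is a total algebra $\alpha$, then
$h = \fold\alpha$.
\end{cor}

\begin{proof}
Let $X_i$ be the initial chain of $F^{?\kappa}$. Let $h_i : X_i \to W$ be the
first component of the cocone induced by $\theta$, so that
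$h_{i+1}(z,r) = \inn(Fh_i(z))$. We claim that each $h_i$ is injective. This is
clear at $0$ and passes to limits. If $h_i$ is injective, then $h_{i+1}(z,r)$
determines $z$. It therefore determines $p\,r = F\pi(z)$, and so also $r$,
because $p$ is injective.

As in Lemma~\ref{lem:chain}, the images of the $h_i$ stabilise and the chain
converges. So condition (c) of Theorem~\ref{thm:subset} holds. Moreover, $w$
is injective on $\fold R$, so $\fold R$ is the graph of a partial function.
The stated condition on $h$ says exactly that its graph is closed.

For a total algebra $\alpha$, the graph of $\fold\alpha$ is closed, so $h$ is
a restriction of $\fold\alpha$. The domain of $h$ is a subalgebra of $\mu F$,
and is therefore all of $\mu F$.
\end{proof}

The last part of the corollary is~\eqref{eq:ajg}. We compare the first part
with \cite[Theorem~6.2]{ajg} in Corollary~\ref{cor:error}.

\subsection{Existence of Refinements}

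If $R$ is ambiguous, then $\mu F^R$ need not exist at all. We say that $F$
\emph{has free algebras} if $B+F$ has an initial algebra for every set $B$.
The equivalence of (b) and (c) below is classical~\cite{at}.

\begin{prop}\label{prop:exist}
If $F\emptyset \neq \emptyset$, then the following are equivalent:
\begin{enumerate}[(a)]
\item $F^R$ has an initial algebra for every span algebra $R$;
\item there are arbitrarily large sets $Z$ with $\#FZ \le \#Z$;
\item $F$ has free algebras.
\end{enumerate}
\end{prop}

\begin{proof}
Assume (a), and let $K$ be a non-empty set. Taking $A = 1$ and
$R = K\times F1$ gives $F^R \cong K\times F$, so there is a set
$Z \cong K\times FZ$. Since $FZ$ is non-empty, both $\#K$ and $\#FZ$ are at
most $\#Z$. This gives (b). So does (c), by way of $Z \cong K + FZ$.

Now assume (b). Given $R$ and $B$, choose an infinite $Z$, at least as large as
$A$, $R$ and $B$, with $\#FZ \le \#Z$. There is an injection $B+FZ \to Z$.
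Also $\#F(A\times Z) \le \#Z$, so every fibre of $F^R(A\times Z)$ has at most
$\#Z$ elements. Hence there is an injection $F^R(A\times Z) \to A\times Z$
over $A$. Lemma~\ref{lem:chain} now gives (c) and (a).
\end{proof}

\begin{exa}\label{ex:noexist}
Let $FX$ consist of a point $*$ and the uncountable subsets of $X$. Let $Ff$
fix $*$, and send a subset to its image if that is uncountable and to $*$
otherwise. Then $\mu F = 1$. But $\#FZ = 2^{\#Z}$ for all uncountable $Z$, so
some refinements of $\mu F$ do not exist.
\end{exa}

\section{Refinement with Witnesses}\label{sec:witness}

Equation~\eqref{eq:rec} mentions all of $S$ on its right-hand side, so it is
not obviously a recursive definition. Tautness makes it one. If $F$ is taut
and $t \in FU$ for some $U \subseteq W$, then by~\eqref{eq:taut} every $z$
with $Fw(z) = t$ lies in $F(w^{-1}U)$. Taking $U = W_i$, we see that the
equation expresses the part of $S$ over $W_{i+1}$ in terms of the part over
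$W_i$. In this section we show that this recursion computes $\mu F^R$, and
that nothing weaker than tautness will do.

\subsection{Taut Ornaments}

We prove the positive result in the generality needed for
Section~\ref{sec:ir}. In this subsection $F$ is a taut endofunctor on a
set-like category $\cat C$, with initial algebra $W$.

\begin{defi}
A \emph{taut ornament} of $F$ consists of a set-like category $\cat D$, a
functor $V : \cat D \to \cat C$ with $|V{-}| = |{-}|$, an endofunctor $G$ on
$\cat D$, and a natural transformation $\varphi : VG \to FV$ whose naturality
squares at injections are pullbacks. For $h : VX \to W$, put
\[
  h^+ = \inn \circ Fh \circ \varphi_X : VGX \to W.
\]
A \emph{solution} is an isomorphism $\xi : GY \to Y$ together with a morphism
$h : VY \to W$ such that $h \circ V\xi = h^+$.
\end{defi}

Because $V$ does not change underlying sets, it preserves initial objects,
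pullbacks and colimits of chains. Naturality of $\varphi$ gives
\begin{equation}\label{eq:plus}
  (h\circ Vf)^+ = h^+ \circ VGf.
\end{equation}

\begin{lem}\label{lem:step}
For any taut ornament, $G$ is taut. Moreover, suppose $h : VX \to W$,
$U \subseteq W$ and $X' \subseteq X$ satisfy $VX' = h^{-1}U$. Then
$VGX' = (h^+)^{-1}(\inn(FU))$.
\end{lem}

\begin{proof}
If $m$ is injective, then $VGm$ is a pullback of the injection $FVm$. So $G$
preserves injections, and for $X' \subseteq X$ and $z \in GX$ we have
$z \in GX'$ if and only if $\varphi z \in FVX'$. Given $f : X \to Y$ and
$Y' \subseteq Y$, it follows that
\[
  Gf(z) \in GY' \iff FVf(\varphi z) \in FVY' \iff
  \varphi z \in FV(f^{-1}Y') \iff z \in G(f^{-1}Y').
\]
So $G$ is taut. For the second claim,
\[
  h^+z \in \inn(FU) \iff Fh(\varphi z) \in FU \iff
  \varphi z \in FVX' \iff z \in GX'.
\]
In both displays the middle step is~\eqref{eq:taut}.
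\end{proof}

\begin{prop}\label{prop:ornament}
For any taut ornament of $F$, the initial chain of $G$ converges at the height
of $W$. The initial $G$-algebra is a solution for exactly one $h$, and the
algebra underlying any solution is initial.
\end{prop}

\begin{proof}
Let $X_i$ be the initial chain of $G$. By Lemmas~\ref{lem:step}
and~\ref{lem:chain}, we may regard $X_i$ as a subobject of $X_j$ for
$i \le j$. Define $h_i : VX_i \to W$ by initiality at $0$, by
$h_{i+1} = h_i^+$, and by the universal property of the colimit at limits.
By~\eqref{eq:plus} and induction, these morphisms form a cocone. We claim that
\begin{equation}\label{eq:level}
  X_i = h_j^{-1}(W_i) \quad\text{as subsets of } X_j, \text{ for all } i \le j.
\end{equation}
We use induction on $j$ and, for fixed $j$, on $i$. If $i = 0$, both sides are
empty. If $i$ is a limit, both sides are the unions of their predecessors. If
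$i = k+1$ and $j = l+1$, apply Lemma~\ref{lem:step} to $X_k = h_l^{-1}(W_k)$
and use~\eqref{eq:ranks}. If $i$ is a successor and $j$ is a limit, then each
element of $X_j$ lies in some $X_l$ with $i \le l < j$, where the claim is
already known.

Let $\lambda$ be the height of $W$. By~\eqref{eq:level},
$X_\lambda = h_{\lambda+1}^{-1}(W) = X_{\lambda+1}$, so the chain converges at
$\lambda$. Since $h_\lambda = h_\lambda^+\circ Vx_{\lambda,\lambda+1}$, the
initial algebra $x_{\lambda,\lambda+1}^{-1}$ together with $h_\lambda$ is a
solution.

Now let $(Y,\xi,h)$ be any solution, with induced cocone $y_i : X_i \to Y$.
Each $y_i$ is injective by Lemma~\ref{lem:chain}. We show by induction that
$h\circ Vy_i = h_i$ and that $y_i$ has image $h^{-1}(W_i)$. Only successor
steps need an argument. First, by~\eqref{eq:plus},
\[
  h\circ Vy_{i+1} = h^+\circ VGy_i = (h\circ Vy_i)^+ = h_{i+1}.
\]
Second, by Lemma~\ref{lem:step}, the image of $Gy_i$ is
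$(h^+)^{-1}(W_{i+1}) = \xi^{-1}(h^{-1}W_{i+1})$. Since $\xi$ is surjective,
the image of $y_{i+1} = \xi\circ Gy_i$ is $h^{-1}(W_{i+1})$.

It follows that $y_\lambda = \fold\xi$ is bijective, so $(Y,\xi)$ is initial.
The equation $h\circ Vy_\lambda = h_\lambda$ determines $h$.
\end{proof}

\subsection{Functors that are not Taut}

We return to $\Set$. Any failure of~\eqref{eq:taut} can be turned into a cycle
that no algebra can detect.

\begin{lem}\label{lem:cycle}
Suppose that $F$ is not taut and $F\emptyset \ne \emptyset$. Then there are a
function $p : X \to FX$ and a proper subset $X_1 \subset X$ such that
\begin{enumerate}[(1)]
\item $p^{-1}(FX_1) = X_1$, and
\item for each algebra $\beta : FB \to B$ there is exactly one $h : X \to B$
  with $h = \beta\circ Fh\circ p$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $f : X \to Y$, $U \subseteq Y$ and $t \in FX$ with $Ff(t) \in FU$ and
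$t \notin FX_1$, where $X_1 = f^{-1}U$. Then $X_1 \ne X$. Choose
$c \in F\emptyset$, and write $c_Z$ for its image in $FZ$. Put
\[
  p\,x = \begin{cases} c_X & \text{if } x \in X_1,\\
                       t & \text{otherwise.}\end{cases}
\]
Since $c_X \in FX_1$ and $t \notin FX_1$, we have (1).

For (2), let $b_0 = \beta(c_B)$. The equation for $h$ says that $h$ has value
$b_0$ on $X_1$ and value $\beta(Fh(t))$ elsewhere. So $h$ must have the form
$g_b\circ f$, where $g_b : Y \to B$ has value $b_0$ on $U$ and some value $b$
elsewhere. All the $g_b$ agree on $U$, and $Ff(t) \in FU$. Hence
$b_1 = \beta(Fg_b(Ff(t)))$ does not depend on $b$. Thus $g_b\circ f$ satisfies
the equation if and only if $b = b_1$.
\end{proof}

\subsection{Correctness of Refinement with Witnesses}

\begin{thm}\label{thm:main}
Let $F$ be a set functor with an initial algebra.
\begin{enumerate}[(1)]
\item If $F$ is taut, then every span algebra $R$ has a solution $S$, which is
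  unique up to unique isomorphism. Moreover, $F^R$ has an initial algebra,
  given by
  \[
    \mu F^R \;\cong\; \lambda a.\ \Sigma_{x : \mu F}\, S(x,a).
  \]
\item If $F$ is not taut and $\mu F \ne \emptyset$, then some relation $R$ has
  two non-isomorphic solutions, one of which is not an initial $F^R$-algebra.
\end{enumerate}
\end{thm}

\begin{proof}
For (1), let $V : \Set/A \to \Set$ forget indices, let $G = F^R$, and let
$\varphi(z,r) = z$. Since $F^RX$ is the pullback of $p$ along $F\pi$, all
naturality squares of $\varphi$ are pullbacks. This is therefore a taut
ornament, and its solutions are the solutions for $R$. By
Proposition~\ref{prop:ornament}, a solution exists and every solution is an
initial algebra. Any two solutions are thus related by a unique algebra
isomorphism. By initiality, it commutes with their morphisms to $W\times A$.

For (2), take $p$ and $X_1$ from Lemma~\ref{lem:cycle}, and put $A = R = X$
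and $q = \id$. For a subset $Z \subseteq X$, indexed by its inclusion, we have
$F^RZ \cong p^{-1}(FZ)$ by way of $(z,r) \mapsto r$. So both $X$ and $X_1$ are
$F^R$-algebras with invertible structure maps, and $X_1$ is a subalgebra of
$X$. The lemma also gives $h : X \to W$ with $h = \inn\circ Fh\circ p$. This
equation says that $\langle h,\id\rangle : X \to W\times A$ is an algebra
morphism. Hence $X$ and $X_1$ are both solutions. They have different fibres
over any index outside $X_1$, so they are not isomorphic. Finally, $X$ is not
initial, because it has a proper subalgebra.
\end{proof}

So for taut $F$, a proposed description of a refinement can be verified by
checking the single unfolding~\eqref{eq:rec}. We use this to recover the
specification of partial refinement in~\cite{ajg}. Given
$\kappa : FA \to 1+A$, define $\overline\kappa : F(1+A) \to 1+A$ by
$\overline\kappa(F\ok(u)) = \kappa\,u$, with value $\fail$ outside the image
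of $F\ok$. This is the algebra used in~\cite{ajg} whenever a distributive law
with their ``non-introduction of failure'' property is given.

\begin{cor}\label{cor:error}
If $F$ is taut, then $\mu F^{?\kappa} \cong
\lambda a.\,\{x : \mu F \mid \fold{\overline\kappa}\,x = \ok\,a\}$.
\end{cor}

\begin{proof}
Let $g = \fold{\overline\kappa}$ and $U = g^{-1}(\ok\,A)$. Let $\pi : U \to A$
be the restriction of $g$. By~\eqref{eq:taut}, $g(\inn\,t) = \ok\,a$ if and
only if $t \in FU$ and $\kappa(F\pi(t)) = \ok\,a$. So the graph of $\pi$
satisfies~\eqref{eq:rec}, both sides having at most one element.
\end{proof}

Combining Theorem~\ref{thm:main} with Proposition~\ref{prop:exist} shows that,
for taut functors, one inductive type is enough to obtain all the others.

\begin{cor}\label{cor:free}
A taut set functor with a non-empty initial algebra has free algebras.\qed
\end{cor}

\section{Computing Refinements by Folds}\label{sec:folds}

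In \cite{ajg} and \cite{kg}, the specification of a refinement is a fold. We
now show that the more general recursion~\eqref{eq:rec} cannot be avoided.

Regard a function $f$ on $\mu F$ as a surjection onto its image. Then $Ff$ is
surjective, so $f$ is the fold of some algebra if and only if
\begin{equation}\label{eq:isfold}
  Ff(t) = Ff(t') \quad\Longrightarrow\quad f(\inn\,t) = f(\inn\,t').
\end{equation}
In that case we say that $f$ \emph{is a fold}. If $F$ is taut and $S$ is the
solution for $R$, define
\[
  I_R(x) = \{a \mid S(x,a) \neq \emptyset\}
  \qquad\text{and}\qquad
  N_R(x) = \lambda a.\ \#S(x,a).
\]
By Lemma~\ref{lem:image}, $I_R(x)$ is the set of indices that $\fold R$
relates to $x$.

\begin{exa}\label{ex:bags}
Let $F$ be the finite bag functor, so that $\mu F$ is the type of unordered
finite rooted trees. Take $A = 1$ and $R = 2\times F1$. Then $\mu F^R$ is the
type of such trees with nodes in two colours. If $y$ occurs $m_y$ times in the
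bag $t$, then~\eqref{eq:rec} gives the familiar count
\[
  N_R(\inn\,t) = 2\prod_y \binom{N_R(y)+m_y-1}{m_y}.
\]
Let $y$ be the path with three nodes, rooted at one end, and let $y'$ be a root
with three leaves. Then $N_R(y) = N_R(y') = 8$. But the tree with children
$y,y$ has $72$ colourings, and the tree with children $y,y'$ has $128$. So
$N_R$ is not a fold.
\end{exa}

A commutative square of sets is a \emph{weak pullback} if its comparison map
to the pullback is surjective. Set functors preserve surjections, so $F$
preserves weak pullbacks as soon as it sends pullbacks to weak pullbacks.

\begin{thm}\label{thm:folds}
Let $F$ be taut with a non-empty initial algebra. Let $B$ range over all sets,
and $R$ over all span algebras for $B+F$.
\begin{enumerate}[(1)]
\item $I_R$ is always a fold if and only if $F$ preserves weak pullbacks.
\item $N_R$ is always a fold if and only if $F$ preserves pullbacks.
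\end{enumerate}
Both statements remain true if $R$ ranges only over relations.
\end{thm}

\begin{proof}
Each $B+F$ is taut, and has an initial algebra by Corollary~\ref{cor:free}. It
preserves pullbacks, or weak pullbacks, if $F$ does. So for the ``if''
directions we may write $F$ in place of $B+F$.

Suppose that $F$ preserves pullbacks. Let $K$ be the image of $N_R$, and let
$E = \{(k,a,e) \mid k \in K,\ a \in A,\ e \in k(a)\}$, with cardinals regarded
as sets. Choosing bijections $S(x,a) \cong N_R(x)(a)$ gives a map $S \to E$
over $A$ which exhibits $w : S \to W$ as the pullback of $E \to K$ along
$N_R$. Applying $F$, we find that the fibre of $Fw$ over $t$ is isomorphic,
over $FA$, to the fibre of $FE \to FK$ over $FN_R(t)$. By~\eqref{eq:rec},
$N_R(\inn\,t)$ therefore depends only on $FN_R(t)$.

Suppose that $F$ preserves weak pullbacks. Let $K$ be the image of $I_R$, and
let $E = \{(k,a) \mid k \in K,\ a \in k\}$. The corresponding square is now a
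weak pullback, and so is its image under $F$. Thus the fibre of $Fw$ over $t$
and the fibre of $FE \to FK$ over $FI_R(t)$ have the same image in $FA$.
By~\eqref{eq:rec}, $I_R(\inn\,t)$ depends only on $FI_R(t)$.

For the converses, let $P$ be the pullback of $f : X \to Y$ and
$g : Z \to Y$, with projections $p_1$ and $p_2$. Factor $f$ as a surjection
followed by an injection. Since $F$ preserves pullbacks along the injection,
pasting reduces us to the case in which $f$ is surjective. Let $s$ be a
section of $f$. Fix $t \in FX$ and $u \in FZ$ with $Ff(t) = Fg(u)$. For
$t' \in FX$, put
\[
  n(t') = \{v \in FP \mid Fp_1(v) = t',\ Fp_2(v) = u\}.
\]
We must show that $n(t)$ is non-empty for (1), and a singleton for (2).

Consider first $t_0 = F(sf)(t) = F(sg)(u)$. The preimage of $s(Y)$ under $p_1$
is the image of the injection $j : Z \to P$ given by $j\,z = (s(g\,z),z)$. By
tautness, any $v \in n(t_0)$ has the form $Fj(u')$, and then
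$u' = Fp_2(v) = u$. Conversely, $Fj(u) \in n(t_0)$. So $n(t_0)$ is a
singleton.

To compare $n(t)$ with $n(t_0)$, take $B = X$ and $A = Z+\{\star\}$, with
inclusion $\iota : Z \to A$. Define a relation for $X+F$ by
\[
  R = \{(\inl\,x,\ \iota z) \mid f\,x = g\,z\} \;\cup\;
      \{(\inr(F\iota(u)),\ \star)\}.
\]
Let $\eta = \inn\circ\inl : X \to \mu(X+F)$, which is injective.
By~\eqref{eq:rec}, the part of $S$ lying over $\eta(X)$ is $P$, with
$w = \eta p_1$ and $\pi = \iota p_2$. Using~\eqref{eq:rec} again, then
tautness, then the injectivity of $F\eta$ and $F\iota$, we obtain
\[
  S\bigl(\inn(\inr(F\eta(t'))),\ \star\bigr)
  \;\cong\; \{v \in FS \mid Fw(v) = F\eta(t'),\ F\pi(v) = F\iota(u)\}
  \;\cong\; n(t')
\]
for every $t' \in FX$. Let $H$ be either $I_R$ or $N_R$. The value
$H(\eta\,x)$ depends only on $f\,x$, so $H\eta = H\eta sf$. Hence
$FH(F\eta(t)) = FH(F\eta(t_0))$. If $H$ is a fold, then~\eqref{eq:isfold}
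shows that $H$ has the same value at $\inn(\inr(F\eta(t)))$ and at
$\inn(\inr(F\eta(t_0)))$. For $H = I_R$ this makes $n(t)$ non-empty, and for
$H = N_R$ it makes $n(t)$ a singleton.
\end{proof}

The conditions listed in the introduction are all different. Finite sets and
bags preserve weak pullbacks but not pullbacks. The functor
\[
  X \;\mapsto\; 1 + \{(x,y,z) \in X^3 \mid \#\{x,y,z\} \le 2\},
\]
due in essence to Aczel and Mendler~\cite{am}, is taut. It does not preserve
the pullback of $2 \to 1 \leftarrow 2$ even weakly, since $(0,0,1)$ and
$(0,1,1)$ have no common lift. The free abelian group functor is finitary, and
so has free algebras, but it is not taut. The functor of
Example~\ref{ex:noexist} has an initial algebra but does not have free
algebras.

\section{Zygomorphisms and Induction-Recursion}\label{sec:ir}

An inductive-recursive definition introduces a set $X$ together with a
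decoding function $T : X \to D$, where $D$ may be a proper class. It denotes
an initial algebra in $\Set/D$~\cite{ds}. An $A$-indexed definition with
decodings in $D$ denotes an initial algebra in $\Set/(A\times D)$.

\subsection{Partial Refinement by Zygomorphisms}

Let $F$ be any set functor with an initial algebra. Let $\delta : FD \to D$ be
an algebra on a set $D$, and let $\gamma : F(D\times A) \to 1+A$. So $\gamma$
may inspect the auxiliary values computed by $\delta$, and may fail. Define a
partial algebra $\kappa$ on $D\times A$ by
\[
  \kappa\,u = \begin{cases}
    \ok\,(\delta(F\pi_1(u)),\,a) & \text{if } \gamma\,u = \ok\,a,\\
    \fail & \text{if } \gamma\,u = \fail.
  \end{cases}
\]

\begin{cor}
The functor $F^{?\kappa}$ has an initial algebra. As an $A$-indexed
inductive-recursive type, it is the family
$\lambda a.\,\{x : \mu F \mid k\,x = a\}$ with decoding $\fold\delta$. Here
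$k$ is the least partial function such that $k(\inn\,t) = a$ whenever
$t \in F(\mathrm{dom}\,k)$ and
$\gamma(F\langle\fold\delta,k\rangle(t)) = \ok\,a$.
\end{cor}

\begin{proof}
The set $\{(x,(\fold\delta\,x,a)) \mid x \in W,\ a \in A\}$ is closed. So the
partial function $h$ of Corollary~\ref{cor:partial} has the form
$\langle\fold\delta,k\rangle$. For partial functions of this form, the
condition on $h$ is the stated condition on $k$.
\end{proof}

\subsection{Refining Large Inductive-Recursive Types}

Now let $D$ be any class. The functors on $\Set/D$ denoted by the codes of
Dybjer and Setzer~\cite{ds} have underlying sets
\[
  \sem{\iota\,d}X = 1, \qquad
  \sem{\sigma\,B\,c}X = \Sigma_{b \in B}\,\sem{c\,b}X, \qquad
  \sem{\delta\,B\,c}X = \Sigma_{g : B \to X}\,\sem{c\,(T\circ g)}X,
\]
and morphisms act on $g$ by composition. They are taut, by induction on codes.
The only case to note is $\delta$, where $f\circ g$ lands in $U$ if and only
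if $g$ lands in $f^{-1}U$.

Let $F$ be any taut endofunctor on $\Set/D$, and let $A$ be a class of
indices. Since $A\times D$ may be too large to be an argument of $F$, we
describe a span algebra by its effect on small objects. Let
$V : \Set/(A\times D) \to \Set/D$ forget indices. A \emph{rule} assigns to
each object $X$ of $\Set/(A\times D)$ and each $z \in FVX$ a set $R_X(z)$ and
a function $q : R_X(z) \to A$. We require that $R_{X'}(FVf(z)) = R_X(z)$, with
the same $q$, for every morphism $f : X \to X'$. Put
\[
  F^RX = \{(z,r) \mid z \in FVX,\ r \in R_X(z)\},
\]
where $(z,r)$ has index $q\,r$ and has the same decoding as $z$.

\begin{thm}\label{thm:ir}
Let $F$ be a taut endofunctor on $\Set/D$ with initial algebra $(W,T)$, and
let $R$ be a rule. Then $F^R$ is taut and has an initial algebra $Y$, which is
its only solution up to isomorphism. The decoding of $Y$ is $T\circ h$, where
$h : VY \to W$ is the morphism of this solution. If every $R_X(z)$ has at most
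one element, then $h$ is injective. If every $R_X(z)$ has exactly one element,
then $h$ is bijective.
\end{thm}

\begin{proof}
The condition on rules makes all naturality squares of $\varphi(z,r) = z$
pullbacks, so Lemma~\ref{lem:step} and Proposition~\ref{prop:ornament} apply.
The claim about decodings holds because $h$ is a morphism of $\Set/D$.

If each $R_X(z)$ has at most one element, then $\varphi$ is injective. So the
morphisms $h_{i+1} = \inn\circ Fh_i\circ\varphi$ in the proof of
Proposition~\ref{prop:ornament} are injective by induction, and $h$ is one of
the $h_i$. If each $R_X(z)$ has exactly one element, then $\varphi$ is
invertible. This makes $VY$ an $F$-algebra and $h$ an algebra morphism into
the initial algebra. Hence $h$ has a section, and is also surjective.
\end{proof}

Since $F^R$ is again taut, the result can be refined in turn. When $D$ is a
set, the theorem refines already indexed types, including small
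inductive-recursive ones. When $D$ is large, the existence of $W$ may require
large cardinals. The theorem shows that refining $W$ requires nothing further.

\begin{exa}
A universe containing $\mathbb N$ and closed under dependent products is an
initial algebra for $F(X,T) = 1 + \Sigma_{x \in X}(Tx \to X)$, with $D$ the
class of sets. Let $A = \{\mathsf{base},\mathsf{fun}\}$. Give the code for
$\mathbb N$ the index $\mathsf{base}$. Give a product $(x,b)$ the index
$\mathsf{fun}$ if $x$ has index $\mathsf{base}$, and no index otherwise. By
Theorem~\ref{thm:ir}, this rule carves an indexed inductive-recursive universe
of first-order types out of the original universe, with the same decodings.
\end{exa}

\section{Conclusions, Applications, Related and Future Work}\label{sec:concl}

We have extended refinement from algebras to span algebras, and have found
exact conditions for the refinement to be a subset type, to exist, to be
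determined by structural recursion, and to be specified by a fold. These
results have two immediate uses.

\medskip\noindent
\emph{Quotient types.} Data built from finite sets, bags or distributions can
be refined by checkers that may fail and by invariants, such as scoping, that
are passed down from the root.

\medskip\noindent
\emph{Representation.} Theorem~\ref{thm:subset} says exactly when an element
of a refinement is determined by its index and its underlying data. In that
case an implementation has no witnesses to store.

\medskip
Our proofs use ordinals and choice. For total algebras, the theorem
of~\cite{ajg} holds in any full cartesian Lawvere category with very strong
coproducts, and we have not extended our results to that generality. Doing so,
and finding constructive proofs, are natural next steps.

\subsection{Related Work}

The starting point for this paper is the work of Atkey, Johann and
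Ghani~\cite{ajg}, which builds on the fibrational induction rules of Hermida
and Jacobs~\cite{hj} and parallels McBride's algebraic
ornaments~\cite{mcbride}. The idea of refining by a relation is due to Ko and
Gibbons~\cite{kg}. For strictly positive types, our $F^R$ is their relational
algebraic ornament and our $S$ is their proof-relevant relational fold.
Theorem~\ref{thm:folds} shows that such a fold is not available in general
once the functor fails to preserve pullbacks. Dagand and McBride~\cite{dm}
identify ornaments with cartesian morphisms of polynomial functors. Taut
ornaments adapt their definition using the taut transformations of
Manes~\cite{manes}, and the first part of Lemma~\ref{lem:step} is a standard
property of these~\cite{pare}. Borthelle~\cite{borthelle} develops ornaments
for a universe of inductive-recursive codes, whereas Theorem~\ref{thm:ir}
applies to any taut functor.

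The uniqueness part of Proposition~\ref{prop:ornament} draws on the theory of
well-founded coalgebras of Taylor~\cite{taylor} and of Ad\'amek, Milius and
Moss~\cite{amm}. They prove that every recursive coalgebra for a taut set
functor is well-founded, and it is known from a particular functor that
tautness cannot simply be dropped. In their terminology,
Lemma~\ref{lem:cycle} gives a recursive coalgebra that is not well-founded for
every injection-preserving set functor with $F\emptyset\neq\emptyset$ that is
not taut. It is thus a converse to their theorem. Pradic and Price~\cite{pp}
prove that a fibred polynomial functor has only one fixed point over the
initial algebra of its base. Our equation~\eqref{eq:rec} need be neither
polynomial nor stable under reindexing. Alexandru, Urbat and
Wi{\ss}mann~\cite{auw} obtain recursion principles for functors on families
whose value at an index depends only on smaller indices. Tautness supplies a
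dependence of this kind here.

Computing a relational fold as a fold into a powerset goes back to Eilenberg
and Wright~\cite{ew} (see also~\cite{bdm}), and is the ``if'' direction of
Theorem~\ref{thm:folds}(1). Trnkov\'a~\cite{trnkova} and Ad\'amek and
Trnkov\'a~\cite{at} studied partial and nondeterministic automata for
arbitrary functors, and related their determinisation to the preservation of
preimages and weak pullbacks. Theorem~\ref{thm:folds}(1) should be regarded as
a variant of their results. Their concern is with the languages that automata
accept. Ours is with the inductive type formed by the runs, which is the
subject of Theorems~\ref{thm:subset}, \ref{thm:main} and~\ref{thm:folds}(2).

\end{document}
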